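# THE BOUNDARY HARNACK PRINCIPLE AND THE MARTIN BOUNDARY BEYOND HARDY POTENTIALS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ancona proved the boundary Harnack principle and the Martin representation for $-\Delta+V$ in a Lipschitz domain when $0\le V\le C/d^2$, where $d$ is the distance to the boundary. We determine how far this assumption can be relaxed, both in growth and in integrability. The boundary Harnack principle holds for all nonnegative $V\in L^p(\Omega;d^\gamma\,\mathrm dx)$ exactly when $4p>N-1+\gamma$. The Martin representation survives when Ancona's bound holds only in $L^p$ mean exactly when $4p>N-1$. This includes merely locally summable potentials in dimensions $N\le4$, for which Harnack's inequality is false. For pointwise bounds, the critical growth in the representation theorem is $d^{-2}(\log\log\frac1d/\log\log\log\frac1d)^2$.

## 1. Introduction and main results

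Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded connected open set with Lipschitz boundary, and let $d$ denote the distance to $\partial\Omega$. Positive harmonic functions in $\Omega$ obey two classical principles [14, 15]. By the *boundary Harnack principle*, two of them that vanish on a portion of the boundary do so at the same rate. By the *Martin representation*, each of them is in a unique way a superposition of kernels, one for every boundary point.

Both principles extend to the Schrödinger equation
$$-\Delta u+Vu=0 \tag{1.1}$$
when $V\ge0$ belongs to the Kato class, which contains $L^p(\Omega)$ for $p>N/2$; see [10]. By the fundamental work of Ancona [5, 6], they also hold when
$$0\le V\le C/d^2. \tag{1.2}$$
This bound remains the standard hypothesis for potentials that are strongly singular at the boundary; see for instance [13, 17]. In both settings the starting point is Harnack's inequality [3].

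Orsina and Ponce [19] studied the Hopf lemma for $V\in L^1_{\rm loc}(\Omega)$ in smooth domains. They showed that the part of the boundary where the lemma holds is the same, up to a negligible set, for all supersolutions in a natural class. Their main examples of *Hopf potentials* are those in $L^1(\Omega;d\,\mathrm dx)$. They also pointed out that it was unclear how Ancona's approach through Martin kernels could be freed from (1.2), because Harnack's inequality is lost. Indeed, $|x|^2$ solves (1.1) with $V=2N/|x|^2$, and by superposing such singularities one can force all solutions to vanish on a dense set. The zero set of solutions and the pointwise Hopf lemma were subsequently investigated in [20, 22].

We show that the two principles do not need Harnack's inequality, and we find their range of validity.

Throughout the paper, $V\in L^1_{\rm loc}(\Omega)$ is nonnegative. Solutions, subsolutions and supersolutions of (1.1) are understood in the sense of distributions, with $u,Vu\in L^1_{\rm loc}$. *Positive* means positive almost everywhere. A nonnegative subsolution is identified with its subharmonic representative, and it *vanishes* on a subset of $\partial\Omega$ if it tends to zero at each point of that subset. As point values cannot be used for normalization, we use the geometric mean over a ball $A$,
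$$m_A(u):=\exp\Big(\frac1{|A|}\int_A\log u\Big).$$

**Theorem 1.** *Let $U\subset\mathbb R^N$ be an open set such that $U\cap\Omega$ is connected, let $F\subset U$ be compact, and let $A\Subset U\cap\Omega$ be a ball. Assume that*
$$\int_{U\cap\Omega}V^pd^\gamma\le\Lambda,\qquad\text{where } p\ge1,\quad\gamma\ge0,\quad 4p>N-1+\gamma. \tag{1.3}$$
*If $u$ is a positive solution in $U\cap\Omega$ that vanishes on $U\cap\partial\Omega$, and $v$ is a positive supersolution in $U\cap\Omega$, then*
$$\frac{u}{m_A(u)}\le C\,\frac{v}{m_A(v)}\quad\text{almost everywhere in }F\cap\Omega.$$
*The constant is independent of $u$ and $v$, and depends on $V$ only through $p$, $\gamma$ and $\Lambda$.*

The theorem applies to every nonnegative $V\in L^1(\Omega;d\,\mathrm dx)$ when $N\le3$. Two positive solutions that vanish on $U\cap\partial\Omega$ then have comparable normal derivatives at *every* point of $F\cap\partial\Omega$ where these exist. For such solutions, the almost-everywhere alternative of [19] thus becomes a two-sided estimate. Taking $\gamma=\alpha p$ with $p$ large, one also covers $V\le C/d^\alpha$ for every $\alpha<4$, in any dimension.

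We now turn to the representation of solutions, and fix a ball $A_0\Subset\Omega$.

**Definition 1.1.** *A* kernel function *at $a\in\partial\Omega$ is a positive solution $K$ in $\Omega$ that vanishes on $\partial\Omega\setminus\{a\}$ and satisfies $\int_{A_0}K=1$.*

We weaken (1.2) in two directions. The first one asks for the bound only in mean:
$$\Big(\frac1{|Q_x^*|}\int_{Q_x^*}V^p\Big)^{1/p}\le\frac{C}{d(x)^2}\quad\text{for every }x\in\Omega,\qquad Q_x^*:=B_{d(x)/2}(x). \tag{1.4}$$
The second one allows an unbounded factor, defined for small $r$ by
$$\ell(r):=\frac{\log\log(1/r)}{\log\log\log(1/r)}.$$

**Theorem 2.** *There exists $\epsilon_0>0$, depending only on $N$ and on the Lipschitz constant of $\Omega$, with the following property. Assume that one of these conditions holds:*

*$(M_1)$ $V$ satisfies (1.4) for some $p\ge1$ with $4p>N-1$;*

*$(M_2)$ $V\in L^\infty_{\rm loc}(\Omega)$ and $V\le\epsilon_0^2\,\ell(d)^2/d^2$ near $\partial\Omega$.*

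*Then:*

*(i) if two positive solutions $u,v$, defined near $a\in\partial\Omega$, vanish on $\partial\Omega$ near $a$, then $u/v$ has a finite positive essential limit at $a$;*

*(ii) every $a\in\partial\Omega$ carries exactly one kernel function $K_a$;*

*(iii) the formula $u=\int_{\partial\Omega}K_a\,\mathrm d\nu(a)$ is a bijection between finite nonnegative Borel measures on $\partial\Omega$ and nonnegative solutions in $\Omega$.*

Under $(M_1)$, the boundary Harnack principle is moreover scale invariant; see Proposition 5.1. All three thresholds are optimal, and the endpoint exponents are excluded.

**Theorem 3.** *Assume that $\Omega$ coincides with a half-space near some boundary point. Each of the following occurs for some nonnegative $V\in L^\infty_{\rm loc}(\Omega)$.*

*(a) $V=o(d^{-4})$ at the boundary and $V\in L^p(\Omega;d^\gamma\,\mathrm dx)$ for all $p\ge1$, $\gamma\ge0$ with $4p\le N-1+\gamma$. Yet two positive solutions, defined and vanishing on $\partial\Omega$ near a boundary point, have an unbounded quotient in every neighborhood of that point.*

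*(b) For $N\ge5$: $V$ satisfies (1.4) with $p=(N-1)/4$, and some boundary point carries two distinct kernel functions.*

*(c) $V\le C\ell(d)^2/d^2$ near $\partial\Omega$, and some boundary point carries two distinct kernel functions.*

The main special cases are as follows.

| Nonnegative potentials | Property | Holds for the whole class |
|---|---|---|
| $V\in L^1(\Omega)$ | boundary Harnack | iff $N\le4$ |
| $V\in L^1(\Omega;d\,\mathrm dx)$ | boundary Harnack | iff $N\le3$ |
| $V\le C/d^\alpha$ | boundary Harnack | iff $\alpha<4$ |
| (1.4) with $p=1$ | Martin representation | iff $N\le4$ |
| $V\le c\,\ell(d)^2/d^2$ | Martin representation | for small $c$, not for large $c$ |

We do not identify the critical value of $c$, and we do not treat the signed potentials allowed in [5].

The exponent $4$ has a simple explanation. Along a tube of radius $\rho$ with absorbing walls, a solution decays by a factor $e^{-c/\rho}$ per unit length. Across a wall of thickness $\rho$ it decays by $e^{-\rho\sqrt V}$. The tube is therefore insulated from its surroundings only if $V\gtrsim\rho^{-4}$, and such a wall contributes $\rho^{N-1+\gamma-4p}$ to the integral in (1.3).

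Our proofs combine several known ideas. The logarithmic estimate of Section 2 underlies the strong maximum principle for $L^1$ potentials [4, 9, 23]. The two iterations of Section 3 are versions of Domar's argument [12, 2] and of the box argument of Bass and Burdzy [7]; see also [1, 11]. Gaining a dimension by working on well-chosen spheres is the idea of Bella and Schäffner [8] for nonuniformly elliptic equations. The point is that, on most spheres, the logarithmic estimate alone makes the sets where a solution is very large or very small thin enough for both iterations to converge. Our tubes are related in spirit to the counterexample for twisted Hölder domains in [7]. Potentials that enlarge the Martin boundary at infinity appear in [18].

Sections 2 and 3 contain the tools. Sections 4 and 5 give the local estimates, from which Theorems 1 and 2 are deduced in Section 6. Theorem 3 is proved in Sections 7 and 8.

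## 2. The logarithm of a supersolution

We write $B_r=B_r(0)$, denote by $\sigma B$ the concentric dilate of a ball $B$, and by $(f)_B$ the mean of $f$ over $B$.

By Kato's inequality [16; 21, Chapter 6], the positive part of a subsolution is a subsolution, hence is subharmonic. This gives the comparison principle. If a nonnegative subsolution in $U\cap\Omega$ vanishes on $U\cap\partial\Omega$, its extension by zero is subharmonic in $U$. We always use this extension.

Conversely, let $z\ge0$ be subharmonic in $U$ and zero almost everywhere outside $\Omega$. Then $z$ vanishes on $U\cap\partial\Omega$. Indeed, the complement of $\Omega$ has lower density at least some $c>0$ at a boundary point $a$. The mean value inequality and upper semicontinuity give $z(a)\le(1-c)z(a)$, so $z(a)=0$.

The next estimate is our substitute for Harnack's inequality.

**Proposition 2.1.** *A nontrivial nonnegative supersolution $v$ in a connected open set $\omega\subset\Omega$ is positive, and $f=\log v$ belongs to $W^{1,2}_{\rm loc}(\omega)$. For every ball $B$ of radius $r$ with $2B\subset\omega$,*
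$$\big(|f-(f)_B|\big)_B\le C_N\big(1+r^2(V)_{2B}\big)^{1/2}. \tag{2.1}$$

*Proof.* The mollifications of $v$ satisfy $\Delta v_\epsilon\le(Vv)_\epsilon$. Multiply by $\varphi^2/(v_\epsilon+\tau)$, where $\varphi\in C_c^\infty(\omega)$ and $\tau>0$, integrate by parts, and apply Young's inequality. As $\epsilon\to0$ we get
$$\int|\nabla\log(v+\tau)|^2\varphi^2\le4\int|\nabla\varphi|^2+2\int V\varphi^2.$$
As $\tau\to0$, the functions $\log(v+\tau)$ stay bounded on some set of positive measure. By Poincaré's inequality they stay bounded in $W^{1,2}_{\rm loc}(\omega)$. The estimate therefore holds with $\tau=0$, and Poincaré's inequality in $B$ yields (2.1). ∎

In particular, (2.1) controls $|(f)_{B'}-(f)_B|$ when $B'\subset B$ has comparable radius. Geometric means over different balls can thus be compared along chains of balls.

We work in *charts*. A chart with center $x_0$ and scale $r$ is obtained by a rigid motion sending $x_0$ to $0$, followed by a dilation by $1/r$; the potential is multiplied by $r^2$. We keep the notation $\Omega,V,d$ for the transformed objects.

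- In a *boundary chart*, $\Omega\cap B_{2R}=\{x_N>h(x')\}\cap B_{2R}$, where $h$ is $L$-Lipschitz, $h(0)=0$, $\kappa=(1+L^2)^{-1/2}$ and $R=20/\kappa$.
- In an *interior chart*, $B_{2R}\subset\Omega$, where $\kappa=1$ and $R=20$.

Every point of $\overline\Omega$ is the center of charts at all small scales. We set $D=\Omega\cap B_R$.

For $x\in\overline\Omega\cap B_4$ and $0\le s\le6/\kappa$ we have
$$d(x+se_N)\ge\kappa s,\qquad\text{and in a boundary chart}\quad d(x+se_N)\ge\kappa\,(d(x)+s). \tag{2.2}$$
For $x\in B_5\setminus\Omega$ and $0<s\le1$ we have
$$B_{\kappa s}(x-se_N)\cap\Omega=\emptyset. \tag{2.3}$$
Given $x\in\Omega\cap B_4$, let $\Gamma_x$ be the polygonal path with successive vertices $x$, $x+\frac6\kappa e_N$, $\frac6\kappa e_N$, $e_N$. It lies in $B_{R/2}$, and $d\ge\kappa$ along it from the point $x+e_N$ on.

## 3. Subharmonic functions carried by thin sets

Fix a chart and set $\theta=\frac12(\kappa/16)^N$. Fix also a measurable set of radii $T\subset(1,4)$ with $|(1,4)\setminus T|\le1/2$. We call a measurable set $E$ *$\rho$-thin* if
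$$|B_\rho(x)\setminus E|\ge\theta|B_\rho|\quad\text{whenever }|x|\in T.$$
We consider levels $t_j$ and widths $\rho_j>0$ such that
$$t_j=2^jt_0,\qquad t_0\ge1,\qquad\sum_{j\ge0}t_j\rho_j\le\frac\theta{50}. \tag{3.1}$$

**Proposition 3.1.** *Assume (3.1). Let $z$ be a nonnegative subsolution in $D$ that vanishes on $\partial\Omega\cap B_R$.*

*(a) If $\{z>e^{t_j}\}\cap B_4$ is $\rho_j$-thin for every $j$, then $z\le e^{2t_0}$ in $B_3$.*

*(b) Let $v$ be a nonnegative supersolution in $D$ such that $\{x\in D:v<e^{-t_j}\}$ is $\rho_j$-thin for every $j$. If $z\le e^{-2t_0}$ in $B_2$, then $z\le v$ almost everywhere in $\Omega\cap B_1$.*

The proof rests on a decay estimate in which the radii outside $T$ are handled by the maximum principle.

**Lemma 3.2.** *Let $w\ge0$ be subharmonic in $B_{r'}$, and suppose that $\{w>0\}\cap B_{r'}$ is $\rho$-thin. If $t\ge1$ and $|T\cap(r,r')|\ge6t\rho/\theta$, then*
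$$\sup_{B_r}w\le e^{-t}\sup_{B_{r'}}w.$$

*Proof of Lemma 3.2.* If $s\in T$ and $s+\rho\le r'$, the maximum principle and the mean value inequality give
$$\sup_{B_s}w\le\max_{\partial B_s}w\le(1-\theta)\sup_{B_{s+\rho}}w.$$
Let $n=\lceil t/\theta\rceil\le2t/\theta$. The set $T\cap(r,r'-\rho)$ has measure at least $2n\rho$, so it contains $n$ points at mutual distances at least $\rho$. Applying the inequality at these points, we gain the factor $(1-\theta)^n\le e^{-t}$. ∎

*Proof of Proposition 3.1.* (a) By (3.1), there are radii $3=r_0<r_1<\dots<4$ with $|T\cap(r_j,r_{j+1})|=18t_j\rho_j/\theta$. Suppose that $\sup_{B_{r_j}}z\ge e^{2t_j}$. Then $w=(z-e^{t_j})^+$ satisfies $\sup_{B_{r_j}}w\ge e^{t_j}$, and Lemma 3.2 with $t=3t_j$ gives
$$\sup_{B_{r_{j+1}}}z\ge e^{4t_j}=e^{2t_{j+1}}.$$
If the conclusion were false, $z$ would therefore be unbounded in $B_4$. This is impossible for a subharmonic function in $B_R$.

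(b) Choose $2=r_0>r_1>\dots>1$ with $|T\cap(r_{j+1},r_j)|=12t_j\rho_j/\theta$, and define
$$z_0=z,\qquad z_{j+1}=(z_j-e^{-t_j}v)^+. \tag{3.2}$$
This is a nonincreasing sequence of nonnegative subsolutions that vanish on $\partial\Omega\cap B_R$. Since $\sum e^{-t_j}\le1$,
$$z\le z_j+v\quad\text{almost everywhere in }D. \tag{3.3}$$
Suppose that $z_j\le e^{-2t_j}$ in $B_{r_j}$. Up to a negligible set, $\{z_{j+1}>0\}\cap B_{r_j}$ is then contained in $\{v<e^{-t_j}\}$, so it is $\rho_j$-thin. Lemma 3.2 with $t=2t_j$ gives $z_{j+1}\le e^{-2t_{j+1}}$ in $B_{r_{j+1}}$. By induction, $z_j\to0$ in $B_1$, and we conclude with (3.3). ∎

## 4. Potentials with finite weighted norm

In a chart, we normalize on the ball $A_1=B_{\kappa/8}(e_N)$.

**Proposition 4.1.** *Assume that $\int_DV^pd^\gamma\le\Lambda$, with $p$ and $\gamma$ as in (1.3). There is $C=C(N,\kappa,p,\gamma,\Lambda)$ with the following properties.*

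*(a) Every positive solution $u$ in $D$ that vanishes on $\partial\Omega\cap B_R$ satisfies $u\le C\,m_{A_1}(u)$ in $B_3$.*

*(b) If $z$ is a nonnegative subsolution in $D$ that vanishes on $\partial\Omega\cap B_R$, and $v$ is a positive supersolution in $D$, then*
$$z\le C\,\frac{\sup_{B_2}z}{m_{A_1}(v)}\,v\quad\text{almost everywhere in }\Omega\cap B_1.$$

*Proof.* *Step 1. Choice of the radii.* We may assume that $\Lambda>0$. Let $T$ be the set of $r\in(1,4)$ such that
$$\int_{\{y\in D:\,||y|-r|<s\}}V^pd^\gamma\le C_0\Lambda s\quad\text{for every }s>0.$$
By the weak-type maximal inequality on the line, $|(1,4)\setminus T|\le1/2$ for a suitable absolute constant $C_0$. By (1.3), we may fix $\beta\in(0,1)$ such that
$$\beta\ge\frac{N-1+\gamma}{2p}-1.$$

*Step 2. Thinness of the level sets.* Let $v$ be a positive supersolution with $m_{A_1}(v)=1$, and let $f=\log v$. Take $x\in\Omega$ with $|x|\in T$. For $0<s\le1$, set $B^s=B_{\kappa s/8}(x+se_N)$. The ball $4B^s$ lies in $B_{2s}(x)$, and $d\ge\kappa s/2$ on it by (2.2). By Hölder's inequality,
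$$s^2(V)_{4B^s}\le Cs^2\big(s^{1-N-\gamma}\big)^{1/p}\le Cs^{-2\beta}.$$
By (2.1), the mean oscillation of $f$ on $2B^s$ is at most $Cs^{-\beta}$. If $(1-\kappa/8)s\le s'\le s$, then $B^{s'}\subset2B^s$, whence
$$|(f)_{B^{s'}}-(f)_{B^s}|\le Cs^{-\beta}.$$
Moreover, $|(f)_{B^1}|\le C$, because $B^1$ is joined to $A_1$ along $\Gamma_x$ by a chain of boundedly many balls of radius $\kappa/8$. Summing a geometric series, we obtain
$$(|f|)_{B^s}\le C_1s^{-\beta}.$$

Given $t\ge2C_1$, let $s=(2C_1/t)^{1/\beta}$. Then $|f|\le t$ on at least half of $B^s$, hence on a proportion at least $\theta$ of $B_{2s}(x)$. At points $x\notin\Omega$, property (2.3) shows that a proportion at least $\theta$ of $B_{2s}(x)$ lies outside $D$. Therefore
$$\{x\in D:|f|>t\}\ \text{ is }\rho(t)\text{-thin},\qquad\rho(t):=2(2C_1/t)^{1/\beta}.$$

*Step 3. Conclusion.* Let $t_j=2^jt_0$ and $\rho_j=\rho(t_j)$. Since $\beta<1$, we have $\sum t_j\rho_j\le Ct_0^{1-1/\beta}$. Thus (3.1) holds for some $t_0$ depending only on the data. Assertion (a) follows from Step 2 and Proposition 3.1(a), both applied to $u/m_{A_1}(u)$. Assertion (b) follows from Proposition 3.1(b), applied to a suitable multiple of $z$. ∎

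## 5. Potentials of critical growth

Under $(M_1)$, the singularities of $V$ may meet every sphere centered at a boundary point. We therefore apply Proposition 4.1 on interior balls only, and then run the two iterations a second time toward the boundary. In this section, $Q_x=B_{d(x)/100}(x)$.

**Proposition 5.1.** *Assume $(M_1)$, or $(M_2)$ with $\epsilon_0=\epsilon_0(N,\kappa)$ small. In a boundary chart of sufficiently small scale $r$, let $u,v$ be positive solutions in $D$ that vanish on $\partial\Omega\cap B_R$ and have geometric mean $1$ on $Q_{e_N}$. Then*
$$u\le M^{1/2}\ \text{ in }B_3\qquad\text{and}\qquad M^{-1/2}v\le u\le M^{1/2}v\ \text{ in }B_1,$$
*where $M$ is independent of the chart under $(M_1)$, and $M=\log(1/r)$ under $(M_2)$.*

We first record the interior information that is needed.

**Lemma 5.2.** *Let $x\in\Omega$ be close to $\partial\Omega$. If $u$ is a positive solution and $z$ is a nonnegative subsolution in $Q_x^*$, then*
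$$u\le e^{k(x)}m_{Q_x}(u)\quad\text{and}\quad z\le e^{k(x)}\frac{\sup_{Q_x^*}z}{m_{Q_x}(u)}\,u\qquad\text{in }Q_x, \tag{5.1}$$
$$|\log m_{Q_y}(u)-\log m_{Q_x}(u)|\le k(x)\qquad\text{for }y\in Q_x. \tag{5.2}$$
*Here $k$ is constant under $(M_1)$, and $k(x)=C_N\big(1+\epsilon_0\ell(d(x))\big)$ under $(M_2)$.*

*Proof of Lemma 5.2.* Note that $Q_y\subset3Q_x$. Under $(M_1)$, apply Propositions 2.1 and 4.1, with $\gamma=0$, in the interior chart with center $x$ and scale $d(x)/100$. By (1.4), the constant $\Lambda$ does not depend on $x$.

Under $(M_2)$, the classical Harnack inequality holds with a dimensional constant on balls of radius $d(x)/\big(100(1+\epsilon_0\ell(d(x)))\big)$ centered in $3Q_x$. Chaining such balls gives $\sup_{3Q_x}u\le e^{k(x)}\inf_{3Q_x}u$, which implies all the assertions. ∎

*Proof of Proposition 5.1.* *Step 1. Levels and widths.* Set $k_0=2$ under $(M_1)$, and $k_0=2+\epsilon_0\ell(r)$ under $(M_2)$. In the second case we assume that $\epsilon_0\le1/2$, and the constants below depend only on $N$ and $\kappa$. For small $r$ and $0<\delta\le1$,
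$$\ell(r)\le\ell(\delta r)\le\ell(r)+\log(1/\delta).$$

We now use the coordinates of the chart. Let $0<\delta\le1$, and let $x\in\Omega\cap B_4$ satisfy $d(x)\ge\delta$. By (2.2), we have $d\ge\kappa\delta$ on $\Gamma_x$, so $k\le C(k_0+\log(e/\delta))$ there. Also by (2.2), the integral of $1/d$ along $\Gamma_x$ is at most $C\log(e/\delta)$. The balls $Q_y^*$ with $y\in\Gamma_x$ lie in $D$. Iterating (5.2) along $\Gamma_x$, we get
$$k(x)+|\log m_{Q_x}(u)|\le\Phi(\delta):=C\big(k_0+\log(e/\delta)\big)\log(e/\delta), \tag{5.3}$$
with $C\ge1$, and likewise for $v$.

Take $T=(1,4)$. For $\delta\le1/2$, the strip $E_\delta=\{y\in\Omega:d(y)<\delta\}$ is $4\delta$-thin. Indeed, either $B_\delta(x)$ misses $E_\delta$, or $B_{2\delta}(x)$ contains a boundary point, at which we apply (2.3) with $s=\delta$. Define
$$\delta_j=4^{-j}\frac c{k_0^2},\qquad\rho_j=4\delta_j,\qquad t_j=7\cdot2^j\Phi(\delta_0).$$
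Then $\Phi(\delta_j)\le(1+2j)^2\Phi(\delta_0)\le t_j$ and $\sum t_j\rho_j=56\,\delta_0\Phi(\delta_0)$. Since $k_0\le\delta_0^{-1/2}$, condition (3.1) holds for a small $c>0$ independent of $k_0$. With this choice,
$$t_0\le C_2k_0\log k_0. \tag{5.4}$$

*Step 2. The upper bound.* By (5.1) and (5.3), the set $\{u>e^{t_j}\}\cap B_4$ is contained in $E_{\delta_j}$. Proposition 3.1(a) gives $u\le e^{2t_0}$ in $B_3$.

*Step 3. Comparison.* Define $z_j$ by (3.2), starting from $z_0=e^{-4t_0}u$. By (5.1) and (5.3) for $v$, every $x\in\Omega\cap B_4$ satisfies
$$d(x)\ge\delta_j\ \text{ and }\ z_j\le e^{-2t_j}\text{ in }Q_x^*\quad\Longrightarrow\quad z_{j+1}(x)=0. \tag{5.5}$$
Let $r_0=2$ and $r_{j+1}=r_j-\delta_j-12t_j\rho_j/\theta$. These radii exceed $1$ by (3.1). We claim that
$$z_j\le e^{-2t_j}\ \text{ in }B_{r_j}\qquad\text{and}\qquad z_{j+1}=0\ \text{ in }B_{r_j}\setminus E_{\delta_j}.$$
For $j=0$ this follows from Step 2 and (5.5), since $Q_x^*\subset B_3$ for $x\in\Omega\cap B_2$.

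If the claim holds for $j$, then Lemma 3.2 gives $z_{j+1}\le e^{-2t_{j+1}}$ in $B_{r_{j+1}+\delta_j}$. Take $x\in\Omega\cap B_{r_{j+1}}$ with $d(x)\ge\delta_{j+1}$. If $d(x)\ge\delta_j$, then $z_{j+2}(x)\le z_{j+1}(x)=0$. Otherwise $Q_x^*\subset B_{r_{j+1}+\delta_j}$, and $z_{j+2}(x)=0$ by (5.5). This proves the claim.

By (3.3), we have $u\le e^{4t_0}v$ in $B_1$, and the roles of $u$ and $v$ can be exchanged. The proposition thus holds with any $M\ge e^{8t_0}$. Under $(M_1)$ this is a constant. Under $(M_2)$ we have $k_0\log k_0\le2\epsilon_0\log\log(1/r)$ for small $r$, and by (5.4) it suffices to require $16C_2\epsilon_0\le1$. ∎

## 6. Proofs of the main results

*Proof of Theorem 1.* Cover $F\cap\overline\Omega$ by the balls $B_1$ of finitely many charts whose balls $B_R$ lie in $U$. In each chart, the two parts of Proposition 4.1 give
$$\frac u{m_{A_1}(u)}\le C\frac v{m_{A_1}(v)}\quad\text{almost everywhere in }\Omega\cap B_1.$$
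Since $U\cap\Omega$ is connected, Proposition 2.1 allows us to replace each $A_1$ by $A$. ∎

For Theorem 2 we adapt the classical scheme [14, 15], replacing point values of Green's function by duality, in the spirit of [19]. Given a bounded $f\ge0$ with compact support in $\Omega$, let $\zeta_f$ be the variational solution of $-\Delta\zeta+V\zeta=f$ in $W^{1,2}_0(\Omega)\cap L^2(\Omega;V\,\mathrm dx)$. It is a distributional solution, and is positive if $f\ne0$. It lies below the solution corresponding to $V=0$, so it is bounded and vanishes on $\partial\Omega$. Moreover,
$$\int_\Omega\zeta_f\,g=\int_\Omega\zeta_g\,f. \tag{6.1}$$
Let $\zeta_*$ be the solution with datum $\chi_{A_0}$. We call $g$ *normalized* if $\int g\zeta_*=1$, that is, $\int_{A_0}\zeta_g=1$.

*Proof of Theorem 2.* *Step 1. Proof of (i).* Let $r_j=r_0R^{-j}$ with $r_0$ small. Let $\alpha_j$ and $\beta_j$ be the essential infimum and supremum of $u/v$ in $\Omega\cap B_{r_j}(a)$. By Proposition 5.1, $0<\alpha_0\le\beta_0<\infty$. Apply the same proposition to $u-\alpha_jv+\tau v$ and $v$, and let $\tau\downarrow0$. This gives
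$$\beta_{j+1}-\alpha_j\le M_j(\alpha_{j+1}-\alpha_j),\qquad 1\le M_j\le C(j+1).$$
Hence $\beta_{j+1}-\alpha_{j+1}\le(1-1/M_j)(\beta_j-\alpha_j)$. As $\sum1/M_j=\infty$, assertion (i) follows.

In particular, $\zeta_f/\zeta_*$ has an essential limit $L_a(f)$ at every $a\in\partial\Omega$. Such a limit is automatically continuous in $a$.

*Step 2. Construction of the kernels.* By Jensen's inequality and Proposition 2.1, for each ball $B\Subset\Omega$ the means $m_B(\zeta_g)$ are bounded above uniformly over normalized $g$. The upper bounds in Propositions 4.1 and 5.1 and a finite covering of $\overline\Omega$ then give, for each $\eta>0$,
$$\zeta_g(x)\le C_\eta\quad\text{if }g\text{ is normalized and }\operatorname{dist}(x,\operatorname{supp}g)\ge\eta. \tag{6.2}$$
Take normalized $g_n$ whose supports shrink to $a$. By (6.1), $\int\zeta_{g_n}f\to L_a(f)$. By (6.2), the sequence $\zeta_{g_n}$ therefore converges weakly-$*$ in $L^\infty$, outside each neighborhood of $a$, to a function $K_a\ge0$ with
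$$\int_\Omega K_af=L_a(f).$$
Since $V\in L^1_{\rm loc}(\Omega)$, the limit is a solution, and $\int_{A_0}K_a=1$. Its extension by zero is subharmonic in $\mathbb R^N\setminus\{a\}$. By Section 2, $K_a$ is a kernel function.

We also have $K_a(x)\le C_\eta$ for $|x-a|>\eta$. The function $K_a(x)$ is jointly Borel in $(a,x)$, being the decreasing limit of its means over balls. It follows that $K[\nu]:=\int K_a\,\mathrm d\nu(a)$ is a solution, that $\int_{A_0}K[\nu]=\nu(\partial\Omega)$, and that $K[\nu]$ vanishes on $\partial\Omega\setminus\operatorname{supp}\nu$.

*Step 3. Existence of the representation.* Let $u\ge0$ be a solution in $\Omega$. Set $S=\{x\in\Omega:\eta/2<d<\eta\}$ and $W=\lambda\chi_S$, with $\lambda>0$. Let $w$ be the variational solution, with zero boundary values, of
$$-\Delta w+(V+W)w=Wu.$$
By comparison, $0\le w\le u$. Hence $w=\zeta_g$, where $g=W(u-w)\ge0$ is carried by $S$. The function $u-w$ satisfies $\Delta(u-w)\ge W(u-w)$. Testing with a fixed $\varphi\in C_c^\infty(\Omega)$ such that $\varphi\ge\chi_S$, we find
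$$\lambda\int_S(u-w)\le\int_\Omega u\,|\Delta\varphi|.$$
Let $\lambda\to\infty$. By the mean value inequality, $u-w\to0$ uniformly on $\{d=3\eta/4\}$, and then on $\{d\ge\eta\}$ by the maximum principle.

We thus obtain functions $g_n\ge0$ with supports approaching $\partial\Omega$ and such that $\zeta_{g_n}\to u$ locally uniformly. The measures $\nu_n=g_n\zeta_*\,\mathrm dx$ have mass at most $\int_{A_0}u$. A subsequence converges weakly to a measure $\nu$ on $\partial\Omega$. By (6.1) and Step 1,
$$\int_\Omega uf=\lim_{n\to\infty}\int_\Omega\frac{\zeta_f}{\zeta_*}\,\mathrm d\nu_n=\int_{\partial\Omega}L_a(f)\,\mathrm d\nu(a).$$
Hence $u=K[\nu]$.

*Step 4. Uniqueness.* Suppose that $K[\nu_1]=K[\nu_2]$. Take $F\subset O\subset\partial\Omega$, with $F$ compact and $O$ relatively open. Then
$$\big(K[\nu_1|_F]-K[\nu_2|_O]\big)^+\le\min\big\{K[\nu_1|_F],\,K[\nu_2|_{\partial\Omega\setminus O}]\big\}.$$
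The left-hand side is subharmonic and the right-hand side vanishes on all of $\partial\Omega$. Thus $K[\nu_1|_F]\le K[\nu_2|_O]$, and integration over $A_0$ gives $\nu_1(F)\le\nu_2(O)$. By regularity and symmetry, $\nu_1=\nu_2$.

Finally, let $K[\nu]$ be any kernel function at $a$. For a compact set $F\subset\partial\Omega\setminus\{a\}$, the solution $K[\nu|_F]\le K[\nu]$ vanishes on all of $\partial\Omega$, so $\nu(F)=0$. Hence $\nu=\delta_a$. This completes the proof of (ii) and (iii). ∎

## 7. Insulated tubes

From now on, potentials are locally bounded, so solutions are continuous. We use the following case of the method of sub- and supersolutions. Let $G$ be a bounded Lipschitz domain and let $g\in C(\overline G)$ be a nonnegative subsolution. Then there is a solution $\mathcal Pg$ lying between $g$ and the harmonic extension of $g|_{\partial G}$. In particular, $\mathcal Pg-g$ tends to zero on $\partial G$.

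Write $x=(s,y)\in(0,1)\times\mathbb R^{N-1}$. Fix a unit vector $\xi\in\mathbb R^{N-1}$ and a smooth function $\eta$ on $\mathbb R^{N-1}$ with $0\le\eta\le1$, equal to $1$ in the unit ball and compactly supported in the ball of radius $2$. Given smooth positive functions $\rho(s)$ and $t(s)$, set
$$Y=\frac y{\rho}-3\xi,\qquad z=e^{-t}(1-|Y|^2)_+^2,\qquad b=e^{-2t\eta(Y)},\qquad W=C_*\frac{t^2}{\rho^2}\chi_{\{1<|Y|<2\}}.$$
In the *tube* $\{|Y|<2\}$ we have $\rho<y\cdot\xi\le|y|<5\rho$. Outside the tube, $z=0$ and $b=1$.

**Proposition 7.1.** *There are constants $\lambda,t_*,C_*\ge1$, depending only on $N$, with the following property. Assume that*
$$|\rho'|+\rho|\rho''|\le\frac1{16},\qquad t'=-\frac\lambda\rho,\qquad t\ge t_*. \tag{7.1}$$
*Let $G\subset(0,1)\times\mathbb R^{N-1}$ be a bounded domain, and let $V\in L^\infty_{\rm loc}(G)$ satisfy $V\ge W$, with $V=0$ where $|Y|<1$. Then $z$ is a subsolution in $G$. If $u,v$ are solutions such that $u\ge z$ in $G$ and $\limsup(v-b)\le0$ at every point of $\partial G$, then $u>v$ on the axis $G\cap\{Y=0\}$.*

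*Proof.* In the tube, $|DY|\le C/\rho$, $|D^2Y|\le C/\rho^2$ and $|t''|\le\lambda/\rho^2$. Let $q=1-|Y|^2$. Where $|Y|<1$, we have $|\partial_sq|\le|Y|/(2\rho)$ and $|\nabla_yq|=2|Y|/\rho$. There, for $\lambda$ large,
$$\begin{aligned}\rho^2e^t\Delta z&=\rho^2\big[(t'^2-t'')q^2-4t'q\,\partial_sq+2q\Delta q+2|\nabla q|^2\big]\\&\ge(\lambda^2-\lambda)q^2-2\lambda q|Y|-Cq+8|Y|^2\\&\ge\tfrac12\lambda^2q^2-Cq+4(1-q)\ \ge\ 1.\end{aligned}$$
In the same region $\Delta b\le5\lambda^2\rho^{-2}e^{-2t}$, which is at most $\Delta z$ if $e^{t_*}\ge5\lambda^2$.

Where $|Y|>1$, we have $z=0$ and, for $C_*$ large,
$$\frac{\Delta b}{b}=4|\nabla(t\eta(Y))|^2-2\Delta(t\eta(Y))\le W\le V.$$
Since $z$ and $b$ are locally $C^{1,1}$, both $z$ and $z-b$ are subsolutions in $G$. The subsolution $z-b-u+v$ is at most $v-b$, so it is nonpositive by the comparison principle. On the axis this reads $u-v\ge e^{-t}-e^{-2t}>0$. ∎

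In the proof of Theorem 3 we may assume, after a dilation, that $\Omega$ coincides in $B_{10}$ with a half-space, oriented as we please.

*Proof of Theorem 3(a).* Let the half-space be $\{y\cdot\xi>0\}$, and let
$$G=\{0<s<1,\ |y|<1,\ y\cdot\xi>0\}.$$
For $j\ge1$, consider the tube given by
$$\rho_j(s)=\epsilon_j\exp(2^js),\qquad t_j=\frac\lambda{2^j\rho_j}.$$
Choose $\epsilon_j$ successively so small that (7.1) holds, that $t_j\ge j$ and $\rho_j<1/10$, and that the tubes are disjoint. Let $V=\sum W_j$ in $G$, and $V=0$ elsewhere. Each tube is at a positive distance from $\partial\Omega$, and the tubes approach $\partial\Omega$ as $j\to\infty$.

On the $j$-th tube, $W_j\le C4^{-j}\rho_j^{-4}$ and $d\le5\rho_j$. Hence $V$ is locally bounded and $V=o(d^{-4})$. If $4p\le N-1+\gamma$, then
$$\int_\Omega V^pd^\gamma\le C\sum_j4^{-jp}\int_0^1\rho_j^{N-1+\gamma-4p}\,\mathrm ds<\infty.$$

The functions $g=\sum e^{j/2}z_j$ and $h=(y\cdot\xi-1/2)^+$ are subsolutions, continuous on $\overline G$, and $h\le b_j$ for every $j$. The solutions $u=\mathcal Pg$ and $v=\mathcal Ph$ are positive and vanish on $\partial G\cap\{y\cdot\xi=0\}$. Proposition 7.1, applied to $e^{-j/2}u$ and $v$, gives $u>e^{j/2}v$ on the $j$-th axis. Thus $u/v$ is unbounded near the boundary point $(1/2,0)$. ∎

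## 8. Boundary points with several kernel functions

It suffices to contradict assertion (i) of Theorem 2, in view of the following converse.

**Proposition 8.1.** *Let $a\in\partial\Omega$, and assume that $d^3V$ is bounded outside each neighborhood of $a$. If assertion (i) of Theorem 2 fails at $a$, then $a$ carries at least two kernel functions.*

*Proof.* Proposition 4.1 applies in all small charts centered away from $a$. Let $g_n$ be normalized, with supports shrinking to $a$. As in Step 2 of the proof of Theorem 2, the sequence $\zeta_{g_n}$ is bounded outside each neighborhood of $a$, and its weak-$*$ limit points are kernel functions. Suppose that there is only one kernel function $K$. Then every such sequence converges to $K$.

Let $u$ be a positive solution in $\Omega\cap B_{2r}(a)$ that vanishes on $\partial\Omega\cap B_{2r}(a)$, with $r$ small. Its extension by zero is nonnegative and subharmonic, so $u\in W^{1,2}_{\rm loc}(B_{2r}(a))$ and $Vu\in L^1_{\rm loc}(B_{2r}(a))$. Take $\varphi\in C_c^\infty(B_{2r}(a))$ equal to $1$ near $a$. Then $f=(-\Delta+V)(\varphi u)$ belongs to $L^2(\Omega)$ and is zero near $a$. Testing the equations of $\varphi u$ and $\zeta_{g_n}$ against each other, we get
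$$\int_\Omega\frac{\varphi u}{\zeta_*}\,g_n\zeta_*=\int_\Omega f\zeta_{g_n}\longrightarrow\int_\Omega fK.$$
As the sequence $(g_n)$ is arbitrary, $u/\zeta_*$ has a finite limit at $a$.

This limit is positive. Indeed, $\zeta_*\le Cu$ near $\Omega\cap\partial B_r(a)$ by Proposition 4.1(b), and then in $\Omega\cap B_r(a)$ by comparison. Hence (i) holds at $a$, a contradiction. ∎

*Proof of Theorem 3(b).* Let the half-space be $\{s>0\}$, and let $G=\{0<s<1,\ |y|<1\}$. For small $\epsilon$, the functions
$$\rho=\epsilon s^2,\qquad t=\frac\lambda{\epsilon s}$$
satisfy (7.1). The vectors $\pm\xi$ give two disjoint tubes ending at the origin. Let $V=W_++W_-$ in $G$, and $V=0$ elsewhere.

Then $V\le Cs^{-6}$, and $V$ is supported in $\{|y|\le5\epsilon s^2\}$, where $d=s$. With $4p=N-1$,
$$\int_{Q_x^*}V^p\le C\,d(x)^{1+2(N-1)-6p}=C\,d(x)^{N-2p},$$
which is (1.4).

Let $u_\pm=\mathcal Pz_\pm$. These positive solutions vanish on $\partial G\cap\{s=0\}$. Since $z_\pm\le1/2$ and the tubes are disjoint, we have $2z_\mp\le b_\pm$. By Proposition 7.1, $u_+>2u_-$ on one axis and $u_->2u_+$ on the other. Thus $u_+/u_-$ has no limit at the origin, and Proposition 8.1 applies. ∎

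In the last example the walls are far too weak to insulate a tube. We use instead two thin sectors that exchange a small amount at each scale, and we make these amounts summable.

*Proof of Theorem 3(c).* Let the half-space be $\{x_2>0\}$. All functions will depend only on $(x_1,x_2)=e^{-\tau}(\cos\phi,\sin\phi)$, where $0<\phi<\pi$ and $\tau>\tau_0$, with $\tau_0$ large. Equation (1.1) becomes
$$\Delta'u=Pu,\qquad\Delta'=\partial_\tau^2+\partial_\phi^2,\qquad P=e^{-2\tau}V.$$

*Step 1. The potential.* Define
$$k(\tau)=\frac{3\log\tau}{\log\log\tau},\qquad S=\sin^2\phi+\frac1k,\qquad\psi=-k\log S,$$
$$b=\exp\Big(-3\int_{\tau_0}^\tau k\Big)\sin\phi,\qquad v=b\,e^\psi,\qquad P=\frac{\Delta'v}v.$$
Since $e^\psi\le k^k=\tau^{3+o(1)}$, the function $v$ vanishes on $\{x_2=0\}$, including at the origin.

We have $P_0:=\Delta'b/b=9k^2-3k'-1$. Since $k',k''=O(1/\tau)$, the quantities $k\psi_\tau$ and $\psi_{\tau\tau}$ tend to zero uniformly as $\tau\to\infty$. Hence
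$$\begin{aligned}P-P_0&=2\psi_\phi\cot\phi+\psi_\phi^2+\psi_{\phi\phi}+o(1)\\&=\frac{2k}S\Big(1-4\cos^2\phi+\frac{2(k+1)\sin^2\phi\cos^2\phi}S\Big)+o(1).\end{aligned}$$
Where $\sin^2\phi\ge1/k$, the bracket is at least $1$. Everywhere, it is at least $-3$. For $\tau_0$ large we deduce that
$$P-P_0\ge-7k^2\chi_{\{\sin^2\phi<1/k\}}\qquad\text{and}\qquad0\le P\le\frac{Ck^2}{\sin^2\phi}. \tag{8.1}$$
Let $V=e^{2\tau}P$ in $\Omega\cap B_1\cap\{\tau>\tau_0\}$, and $V=0$ elsewhere. In that region, $d=e^{-\tau}\sin\phi$ and $k=3\ell(e^{-\tau})\le3\ell(d)$. Thus $0\le V\le C\ell(d)^2/d^2$.

*Step 2. A subsolution.* Where $\sin^2\phi<1/k$, we have
$$\frac bv=S^k\le\Big(\frac2k\Big)^k=\tau^{-3+o(1)}. \tag{8.2}$$
By (8.1), it follows that $(\Delta'-P)b=(P_0-P)b\le\tau^{-2}v$ everywhere. On the other hand,
$$(\Delta'-P)\frac v\tau=\Big(\frac2{\tau^3}+\frac{2(3k-\psi_\tau)}{\tau^2}\Big)v\ge\frac v{\tau^2}.$$
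Therefore $Z=(\frac12+\frac1\tau)v-b$ is a subsolution. We have $Z\le v$. Moreover, $Z\le0$ on $\{\phi=\pi/2\}$, because $b\ge v$ there. By (8.2), $Z\ge v/2$ where $\sin^2\phi<1/k$.

*Step 3. Conclusion.* In the planar quarter disc $\{\tau>\tau_0,\ 0<\phi<\pi/2\}$, let $w=\mathcal PZ^+$. Then $Z\le w\le v$, and $w$ vanishes on both straight sides. As $V$ is even in $x_1$, the odd reflection of $w$ is a solution in the half-disc, with $|w|\le v$.

The positive solution $u=2v+w$ vanishes on $\{x_2=0\}$. It satisfies $u/v\ge5/2$ in one component of $\{\sin^2\phi<1/k\}$, and $u/v\le3/2$ in the other. Both components reach the origin, so $u/v$ has no limit there. Proposition 8.1 completes the proof. ∎
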